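# A short proof of Matsumoto's limit theorem for Jack measures with a bounded number of rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the rows of a Jack-distributed partition of $n$ with at most $d$ rows converge, after centring and scaling, to the traceless Gaussian $\beta$-ensemble. We give a short proof for all $\alpha>0$ and all $d$. Throw $2n$ balls into $d$ boxes, condition all the counts to be even, and halve them. The Jack measure is this law multiplied by a weight of polynomial size. One application of the multinomial theorem then gives both the Gaussian limit and the tail bounds. No Stirling formula, local limit estimate, Riemann sum or asymptotic formula for the Jack normalizing constant is needed.

## 1. Introduction

### The theorem

Fix $\alpha>0$ and an integer $d\ge1$, and put $\beta=2/\alpha$. Let $\mathcal P_n(d)$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ of $n$. A box $(i,s)$ of $\lambda$ has *arm* $a=\lambda_i-s$ and *leg* $l=\lambda'_s-i$, where $\lambda'$ is the conjugate partition. Put
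$$
c_\lambda=\prod_{\text{boxes}}(\alpha a+l+1),\qquad
c'_\lambda=\prod_{\text{boxes}}(\alpha a+l+\alpha).
$$
The *restricted Jack measure* is the probability measure on $\mathcal P_n(d)$ proportional to $1/(c_\lambda c'_\lambda)$.

Let $T=\{x\in\mathbb R^d:x_1+\dots+x_d=0\}$, and write $|x|$ for the Euclidean norm. The *traceless Gaussian $\beta$-ensemble* is the probability measure $\mu$ on $T$ with density proportional to
$$
e^{-\beta|x|^2/2}\,\Delta(x),\qquad \Delta(x)=\prod_{i<j}(x_i-x_j)_+^{\beta}.
$$
Here $u_+=\max(u,0)$, so $\mu$ lives on $x_1\ge\dots\ge x_d$. Throughout,
$$
m=\frac nd,\qquad \xi_n(k)=\sqrt{\frac{\alpha}{m}}\,(k_1-m,\dots,k_d-m).
$$

**Theorem.** *Let $\lambda^{(n)}$ be distributed according to the restricted Jack measure on $\mathcal P_n(d)$. As $n\to\infty$, the vector $\xi_n(\lambda^{(n)})$ converges in distribution to $\mu$. More generally,*
$$
\mathbb E f\big(\xi_n(\lambda^{(n)})\big)\longrightarrow\int f\,d\mu
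$$
*for every continuous $f:T\to\mathbb R$ such that $|f(x)|\le Ce^{C|x|}$ for some $C$.*

The first assertion is Matsumoto's theorem [6, Theorem 2.1]. The second, which includes convergence of all moments, needs no extra argument.

### Previous work

Deutsch, Hildebrand and Wilf [2] treated $\alpha=1$, $d=2$, and Śniady [8] treated $\alpha=1$ and all $d$. The corresponding asymptotics for sums over partitions go back to Regev [7].

The only proof of the full theorem that I know is Matsumoto's [6], which extends Śniady's. It writes $c_\lambda c'_\lambda$ in terms of gamma functions. It then proves a local limit theorem for a family of Poisson-like densities, using Stirling's formula and the asymptotics of ${}_1F_1$, and separately proves uniform exponential bounds on both of their tails. Finally it passes to the limit in Riemann sums, first for the normalizing constant and then for the distribution function.

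There are short arguments for two related but different measures.

- Gorin and Shkolnikov [3, Proposition 2.10] obtain the Gaussian $\beta$-ensemble from a Poissonized Jack measure by a local Stirling computation. They avoid tail estimates because both normalizing constants are known exactly, from the Cauchy identity for Jack polynomials and from Selberg's integral. For the restricted Jack measure, finding the asymptotics of the normalizing constant is part of the problem.
- Kuperberg [5] explains the traceless GUE limit for shapes of random words as a classical Gaussian limit, disguised by a polynomial weight and reflecting walls. His argument rests on a local central limit theorem strengthened to allow finite differences and polynomial weights.

### What is new

I borrow Kuperberg's view of the limit as a reweighted Gaussian. The new step is the choice of reference law: a **multinomial law with $2n$ trials, conditioned to have even counts**. For every $\alpha$, this law absorbs all the factorial growth of $c_\lambda c'_\lambda$, and what remains has polynomial size. Ordinary weak convergence with moment bounds therefore suffices. Both can be read off the generating function of the reference law, which is a sum of $2^d$ explicit terms.

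This single computation (Lemma 2) replaces the local limit theorem, the two tail estimates and the Riemann sums of [6]. The normalizing constant cancels in a ratio.

Two ingredients are standard and are proved again here. The telescoping in Lemma 1 is the one behind the gamma-function formulas in [1, proof of Lemma 3.5] and [6, Lemma 4.1]. The averaging over signs in Lemma 2 is the classical way to count closed walks on a cube.

Besides calculus, the proof uses three textbook facts about random vectors in a Euclidean space [4, Chapters 4 and 5].

- **Lévy's continuity theorem.** If the characteristic functions of $X_n$ converge pointwise to that of $G$, then $X_n\to G$ in distribution.
- **Skorokhod's representation.** If $X_n\to G$ in distribution, there are copies of $X_n$ and $G$ on one probability space with $X_n\to G$ almost surely.
- **Uniform integrability.** If $U_n\to U$ almost surely and $\sup_n\mathbb E|U_n|^2<\infty$, then $\mathbb EU_n\to\mathbb EU$.

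## 2. The proof

For $d=1$ all the vectors are zero, so assume $d\ge2$. Let
$$
\Omega_n=\{k\in\mathbb Z_{\ge0}^d:k_1+\dots+k_d=n\}.
$$
Constants may depend on $\alpha$ and $d$, but never on $n$.

### Step 1. Factor out $\prod_i(2\lambda_i)!$

Put $\theta=1/\alpha=\beta/2$. For integers $l,r\ge0$ define
$$
H_l(r)=\prod_{a=0}^{r-1}\frac{(a+\theta l+\theta)(a+\theta l+1)}{(a+\frac12)(a+1)},
\qquad \gamma_l=\beta l+\theta-\tfrac12 .
$$
The logarithm of the factor with index $a$ is $\gamma_l\log\frac{a+2}{a+1}+O\big((a+1)^{-2}\big)$. The errors are summable, so
$$
\frac{H_l(r)}{(r+1)^{\gamma_l}}\longrightarrow A_l\in(0,\infty)\qquad(r\to\infty). \tag{1}
$$
In particular, for each $l$ this ratio lies between two positive constants for all $r\ge0$.

For $l\ge1$ put $V_l(r)=H_l(r)/H_{l-1}(r)$ if $r\ge0$, and $V_l(r)=0$ if $r<0$. Since $\gamma_l-\gamma_{l-1}=\beta$,
$$
V_l(r)\sim\frac{A_l}{A_{l-1}}\,r^\beta\quad(r\to+\infty),
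\qquad 0\le V_l(r)\le C_l\,(1+|r|)^\beta\quad(r\in\mathbb Z). \tag{2}
$$
For $k\in\Omega_n$ define
$$
R(k)=\prod_{i=1}^d\frac1{H_{d-i}(k_i)}\ \prod_{i<j}V_{j-i}(k_i-k_j).
$$
Note that $R(k)=0$ unless $k$ is a partition.

**Lemma 1.** *For $\lambda\in\mathcal P_n(d)$,*
$$
\frac1{c_\lambda c'_\lambda}=\beta^{2n}\,\frac{R(\lambda)}{\prod_i(2\lambda_i)!}.
$$

*Proof.* A box contributes $\alpha^2(a+\theta l+\theta)(a+\theta l+1)$ to $c_\lambda c'_\lambda$. In row $i$ the arm $a$ runs through $0,\dots,\lambda_i-1$, and the product of $(a+\frac12)(a+1)$ over these values is $4^{-\lambda_i}(2\lambda_i)!$.

Set $\lambda_{d+1}=0$. For $i\le j\le d$, a box in row $i$ has leg $j-i$ exactly when $\lambda_i-\lambda_j\le a<\lambda_i-\lambda_{j+1}$. So row $i$ contributes $(\alpha/2)^{2\lambda_i}(2\lambda_i)!$ times
$$
\prod_{j=i}^d\frac{H_{j-i}(\lambda_i-\lambda_{j+1})}{H_{j-i}(\lambda_i-\lambda_j)}
=\frac{H_{d-i}(\lambda_i)}{\prod_{j=i+1}^d V_{j-i}(\lambda_i-\lambda_j)} .
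$$
Multiply over $i$ and take reciprocals. $\square$

### Step 2. The reference law has a Gaussian limit

Let $K=K^{(n)}$ be a random element of $\Omega_n$ with $\mathbb P(K=k)$ proportional to $1/\prod_i(2k_i)!$, and put $X_n=\xi_n(K)$. Let $G$ be the Gaussian vector in $T$ with density proportional to $e^{-\beta|x|^2/2}$.

**Lemma 2.** *$X_n\to G$ in distribution, and $\sup_n\mathbb E\,e^{c|X_n|}<\infty$ for every $c>0$.*

*Proof.* Fix $t\in\mathbb C^d$ with $\sum_i t_i=0$, and put $z_i=\exp\big(\frac12t_i\sqrt{\alpha/m}\big)$. Then $e^{t\cdot\xi_n(k)}=\prod_i z_i^{2k_i}$, where $t\cdot x=\sum_i t_ix_i$. Averaging over signs removes every monomial with an odd exponent, so the multinomial theorem gives
$$
M_n(t):=\frac{(2n)!}{d^{2n}}\sum_{k\in\Omega_n}\prod_{i=1}^d\frac{z_i^{2k_i}}{(2k_i)!}
=\frac1{2^d}\sum_{\varepsilon\in\{\pm1\}^d}
\Big(\frac{\varepsilon_1z_1+\dots+\varepsilon_dz_d}{d}\Big)^{2n}.
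$$
Each $z_i$ tends to $1$. If the signs $\varepsilon_i$ are not all equal, the quantity in parentheses has a limit of modulus less than $1$, so that term tends to $0$. Since $\sum_i t_i=0$, each of the two remaining terms equals
$$
\Big(1+\frac{\alpha}{8n}\sum_i t_i^2+O(n^{-3/2})\Big)^{2n}
\longrightarrow\exp\Big(\frac1{2\beta}\sum_i t_i^2\Big).
$$
Hence
$$
\mathbb E\,e^{t\cdot X_n}=\frac{M_n(t)}{M_n(0)}\longrightarrow
\exp\Big(\frac1{2\beta}\sum_i t_i^2\Big)=\mathbb E\,e^{t\cdot G}.
$$
Imaginary $t$ gives the first claim, by Lévy's theorem. Real $t$ gives the second, because $e^{c|x|}\le\sum_{u}\big(e^{cd\,u\cdot x}+e^{-cd\,u\cdot x}\big)$ for $x\in T$, where $u$ runs over an orthonormal basis of $T$. $\square$

### Step 3. Reweight

Take $n\ge d$, so that $m\ge1$, and let $f$ be as in the theorem. The random variable
$$
W_n=\prod_{i=1}^d\frac{m^{\gamma_{d-i}}}{H_{d-i}(K_i)}\
\prod_{i<j}\Big[\Big(\frac\alpha m\Big)^{\beta/2}V_{j-i}(K_i-K_j)\Big]
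$$
is a deterministic positive multiple of $R(K)$. By Lemma 1,
$$
\mathbb Ef\big(\xi_n(\lambda^{(n)})\big)=\frac{\mathbb E[f(X_n)W_n]}{\mathbb E[W_n]}. \tag{3}
$$

*The weight converges.* The vector $K$, and hence $W_n$, is a function of $X_n$. By Lemma 2 and Skorokhod's representation, we may assume that $X_n\to G$ almost surely. Then, almost surely,
$$
K_i/m\to1,\qquad \sqrt{\alpha/m}\,(K_i-K_j)\to G_i-G_j\ne0\quad(i<j).
$$
In particular, each $K_i-K_j$ tends to $+\infty$ or $-\infty$, according to the sign of $G_i-G_j$. By (1) and (2),
$$
W_n\longrightarrow\prod_i\frac1{A_{d-i}}\ \prod_{i<j}\frac{A_{j-i}}{A_{j-i-1}}(G_i-G_j)_+^\beta
=A_0^{-d}\,\Delta(G)\quad\text{almost surely.} \tag{4}
$$

*The weight has polynomial size.* Write $K_i=m+y_i\sqrt m$, so that $y=X_n/\sqrt\alpha$. From $m-K_i\le|y_i|\sqrt m\le\frac12(m+y_i^2)$ we get $m\le2K_i+y_i^2$. Together with $m\ge1$, this gives
$$
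\frac1{2+y_i^2}\le\frac{K_i+1}m\le2+|y_i|,
\qquad
\frac{1+|K_i-K_j|}{\sqrt m}\le1+|y_i-y_j|.
$$
By (1) and (2), each factor of $W_n$ is at most a constant times a fixed power of $(K_i+1)/m$, or a constant times $\big((1+|K_i-K_j|)/\sqrt m\big)^\beta$. Therefore
$$
0\le W_n\le C(1+|X_n|)^{C} \tag{5}
$$
for some $C$ independent of $n$.

*Conclusion.* By (5) and Lemma 2, the sequences $W_n$ and $f(X_n)W_n$ have bounded second moments. By (4) and uniform integrability, we may pass to the limit in the numerator and denominator of (3). Since $\mathbb E\Delta(G)>0$,
$$
\mathbb Ef\big(\xi_n(\lambda^{(n)})\big)\longrightarrow
\frac{\mathbb E[f(G)\Delta(G)]}{\mathbb E[\Delta(G)]}=\int f\,d\mu .
$$
This proves the theorem. $\blacksquare$
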